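\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\HH{{\mathscr H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Hausdorff measure under sectorial local nondeterminism]
{A short proof of the Hausdorff measure theorems for Gaussian random fields
with sectorial local nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Y.~Lee's theorems on the exact Hausdorff measure functions for the range and level sets of Gaussian random fields with sectorial local nondeterminism. Both upper bounds and the polarity of points follow from one pathwise covering inequality, and both lower bounds follow from one moment criterion. The proof dispenses with the smoothness condition on the covariance that was imposed for level sets. It also shows that the measure of a level set is bounded above, as well as below, by a constant multiple of the local time.
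\end{abstract}

\maketitle

\section{Introduction}

Let $v=\{v(x):x\in\R^N\}$ be a continuous centered Gaussian random field in $\R^d$ whose components $v_1,\dots,v_d$ are i.i.d. Lee \cite{Lee} found the exact Hausdorff measure functions for the range and level sets of $v$ when $v$ behaves locally like the Brownian sheet. Our aim is to prove these two theorems by a shorter and more elementary argument.

For fractional Brownian motion, the range was treated by Talagrand \cite{T95}, whose covering method underlies much of the later work. Xiao \cite{X96, X97} extended it to the range and level sets of strongly locally nondeterministic fields, and Baraka and Mountford \cite{BM} identified the measure of the fractional Brownian zero set with a multiple of the local time. Dalang, Mueller and Xiao \cite{DMX} adapted the method to the polarity of points. For recent applications, see \cite{LX, HLX}.

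The Brownian sheet has only the weaker, sectorial form of local nondeterminism. Its range was studied by Ehm \cite{E}, and the zero set of additive Brownian motion by Mountford and Nualart \cite{MN}. Wu and Xiao \cite{WX} obtained the lower bound for level sets of general fields with the sectorial property. Near a point off the axes, the sheet is a sum of $N$ one-parameter processes and a smaller remainder. Its small ball probabilities therefore have a one-parameter exponent, and this determines the logarithmic factors below.

We now recall the hypotheses of \cite{Lee}. Fix $0<\alpha<1$ and a compact interval $T\subset\R^N$. Write $\|X\|_p=(\E|X|^p)^{1/p}$ and $I_r(s)=T\cap\prod_{j=1}^N[s_j-r,s_j+r]$.

\begin{assumption}\label{a1}
For some constants $c_0,c_1\in(0,\infty)$, all $n\ge1$ and all $x,y,y^1,\dots,y^n\in T$:
\begin{enumerate}
\item[(a)] $c_0^{-1}|x-y|^\alpha\le\|v(x)-v(y)\|_2\le c_0|x-y|^\alpha$;
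\item[(b)] with the convention $y^0=0$,
\[ \Var(v_1(x)\mid v_1(y^1),\dots,v_1(y^n))\ge c_1\sum_{j=1}^N\min_{0\le i\le n}|x_j-y^i_j|^{2\alpha}. \]
\end{enumerate}
\end{assumption}

The second hypothesis expresses the local additive structure and splits it into independent frequency bands. As is implicit in \cite{Lee}, the processes in it are centered and jointly Gaussian with $v$.

\begin{assumption}\label{a2}
There is a finite constant $c_2$ with the following property. To each $s\in T$ correspond numbers $r_0\in(0,1]$, $\gamma_1\in[0,\alpha)$, $\gamma_2>0$, $a_0\ge0$ and $\R^d$-valued processes $\tilde v^j(A,t)$, $1\le j\le N$. These are indexed by Borel sets $A\subset\R_+$ and $t\in[s_j-r_0,s_j+r_0]$, are a.s.\ continuous in $t$ for each $A$, and satisfy:
\begin{enumerate}
\item[(a)] each $\tilde v^j(\cdot,t)$ is an independently scattered measure, and the families $(\tilde v^j(A,\cdot))_j$ and $(\tilde v^j(B,\cdot))_j$ are independent when $A\cap B=\varnothing$;
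\item[(b)] $\|\tilde v^j(\R_+,t)-\tilde v^j(\R_+,t')\|_2\le c_2|t-t'|^\alpha$;
\item[(c)] with $\tilde v(A,x)=\sum_j\tilde v^j(A,x_j)$, for $0<r\le r_0$, $x,y\in I_r(s)$ and $a_0\le a<b\le\infty$,
\[ \|v(x)-v(y)-\tilde v([a,b),x)+\tilde v([a,b),y)\|_2\le c_2\big(a^{1-\alpha}|x-y|+r^{\gamma_1}b^{\gamma_1-\alpha}+r^{\gamma_2}|x-y|^\alpha\big). \]
\end{enumerate}
\end{assumption}

Let $\mathscr I(T)$ be the family of compact subintervals of $T$. We write $\lambda$ and $\lambda_d$ for Lebesgue measure on $\R^N$ and $\R^d$, $\HH_g$ for the Hausdorff measure with gauge $g$, and $L$ for the local time (see Section 2). Put
\[ \phi(r)=r^{N/\alpha}(\log\log(1/r))^N,\qquad \varphi(r)=r^{N-\alpha d}(\log\log(1/r))^{\alpha d}. \]
The first result is \cite[Theorem 1.4]{Lee}.

\begin{theorem}\label{thm1}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and $N<\alpha d$. There are constants $C_1,C_2\in(0,\infty)$ such that, almost surely,
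\[ C_1\lambda(J)\le\HH_\phi(v(J))\le C_2\lambda(J)\quad\text{for all }J\in\mathscr I(T). \]
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and that
\begin{equation}\label{pos}
\Var(v_1(x))>0\quad\text{for all }x\in T.
\end{equation}
If $N>\alpha d$, there are constants $C_3,C_4\in(0,\infty)$ such that for each $z\in\R^d$, almost surely,
\[ C_3L(z,J)\le\HH_\varphi(v^{-1}(z)\cap J)\le C_4L(z,J)\quad\text{for all }J\in\mathscr I(T). \]
If $N\le\alpha d$, then for each $z\in\R^d$ the set $v^{-1}(z)\cap T$ is almost surely empty.
\end{theorem}

Theorem \ref{thm2} contains \cite[Theorem 1.5]{Lee}. There the upper bound is only $\HH_\varphi(v^{-1}(z)\cap J)<\infty$, and \eqref{pos} is accompanied by a smoothness condition on the covariance \cite[Assumption 1.3(b)]{Lee}. We do not settle Lee's conjecture that one can take $C_3=C_4$. Nor do we revisit the Chung-type law of \cite{Lee}, which is not needed here.

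The upper bounds in \cite{Lee} use an entropy bound for small balls, the Gaussian correlation inequality, Gaussian isoperimetry and a uniform modulus of continuity. The covering is constructed once for the range and again, for a conditioned field, for the level sets. We keep Talagrand's central idea, that independent frequency bands produce a scale of unusually small oscillation at most points, together with his good and bad cubes. The savings come from four changes.
\begin{enumerate}
\item We build only one covering, and record it as a pathwise inequality (Proposition \ref{prop:cover}). The bound for the range is then immediate. The bound for level sets and polarity follow by integrating over the level.
\item We use $n$ scales with ratio $4^n$. Approximation errors are then exponentially small, and Markov's inequality controls them. Bad cubes are handled by Cauchy--Schwarz. No concentration inequality or modulus of continuity is required.
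\item By Bessel's inequality, a covariance function of $v$ is nearly constant on at least half of these scales. This replaces the smoothness condition.
\item Both lower bounds come from one moment at each dyadic scale, and the integrals involved are estimated by a union bound.
\end{enumerate}
Beyond textbook facts, we quote only \v Sid\'ak's inequality and the existence of a jointly continuous local time. The latter is needed to state Theorem \ref{thm2}.

Section 2 fixes notation and proves two chaining lemmas. Section 3 contains the covering inequality, and Section 4 the moment estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6, and Section 7 lists examples. The letter $C$ stands for a positive finite nonrandom constant that may change from line to line.

\section{Preliminaries}

Let $\ell(r)=\log\log(1/r)$ for $r\le e^{-e}$ and $\ell(r)=1$ for larger $r$. We use this nonincreasing function to extend $\phi$ and $\varphi$ to $(0,\infty)$, and we set
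\[ w(r)=r^\alpha\ell(r)^{-\alpha}. \]
For small $r$ we have $w(r)\ge r$, and therefore
\begin{equation}\label{gauge}
\phi(w(r))\le r^N,\qquad \varphi(r)\,w(r)^d=r^N.
\end{equation}
In any Euclidean space, $\mathscr D_k$ denotes the family of half-open dyadic cubes of order $k$, that is, of side $2^{-k}$. The side of a cube $Q$ is $r_Q$. We write $\osc(f,E)=\sup_{x,y\in E}|f(x)-f(y)|$.

Let $\HH_g^\delta(F)$ be the infimum of $\sum_i g(\diam B_i)$ over countable covers of $F$ by open balls of diameter at most $\delta$. Then $\HH_g=\lim_{\delta\to0}\HH_g^\delta$ is a measure on the Borel sets. Suppose that $\mathscr U_n$ are finite families of open balls whose largest diameter tends to $0$, and that each point of $F$ is covered by $\mathscr U_n$ for all large $n$. Then
\begin{equation}\label{fatou}
\HH_g(F)\le\liminf_{n\to\infty}\sum_{B\in\mathscr U_n}g(\diam B).
\end{equation}
Indeed, the bound is clear for the Borel set of points covered by every $\mathscr U_n$ with $n\ge m$, and these sets increase with $m$.

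If $N>\alpha d$ and Assumption \ref{a1} and \eqref{pos} hold, then $v$ has a jointly continuous local time on $T$ \cite[Theorem 8.2]{X09}. We use only the following standard consequences (see \cite{GH}). Almost surely, for every $z$, $L(z,\cdot)$ is a finite Borel measure carried by $v^{-1}(z)\cap T$, and
\begin{equation}\label{LT}
L(z,J)=\lim_{\eps\to0}\frac{\lambda\{x\in J:|v(x)-z|\le\eps\}}{\lambda_d(B(0,\eps))},\qquad J\in\mathscr I(T).
\end{equation}

Both lemmas of this section rest on dyadic chaining. For a continuous function $f$ on $[0,1]^m$, let $\Delta_l(f)$ be the largest value of $|f(x)-f(y)|$ over $x,y\in2^{-l}\Z^m\cap[0,1]^m$ with $\max_j|x_j-y_j|=2^{-l}$. Rounding a point down to each grid in turn gives
\begin{equation}\label{chain}
\osc(f,[0,1]^m)\le2\sum_{l\ge0}\Delta_l(f).
\end{equation}
The first lemma is Kolmogorov's estimate.

\begin{lemma}\label{lem:K}
Let $Z$ be a continuous centered $\R^d$-valued Gaussian field on a compact interval $I\subset\R^N$, with $\|Z(x)-Z(y)\|_2\le\sigma|x-y|^\gamma$ for some $\gamma>0$. For $p\ge1$,
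\[ \|\osc(Z,I)\|_p\le C\sigma(\diam I)^\gamma, \]
where $C$ depends only on $N,d,\gamma,p$.
\end{lemma}

\begin{proof}
By an affine change of variables and scaling, it suffices to treat $I=[0,1]^N$ and $\sigma=1$. We may take $p>N/\gamma$. As $\Delta_l(Z)$ is a maximum over at most $C2^{lN}$ Gaussian increments, $\|\Delta_l(Z)\|_p\le C2^{l(N/p-\gamma)}$. Now use \eqref{chain}.
\end{proof}

\v Sid\'ak's inequality \cite{S} states that $\P\{|g_i|\le t_i\text{ for all }i\}\ge\prod_i\P\{|g_i|\le t_i\}$ for jointly Gaussian centered real variables $g_i$ and numbers $t_i>0$. It passes from finite to countable families by a monotone limit. The next lemma is Talagrand's small ball argument (see \cite{Led}) in its simplest case. Running it for several processes at once makes the Gaussian correlation inequality unnecessary.

\begin{lemma}\label{lem:SB}
Let $Y_1,\dots,Y_m$ be jointly Gaussian, centered, continuous real processes on $[0,1]$, with $\|Y_j(t)-Y_j(t')\|_2\le|t-t'|^\alpha$. For $0<\eps\le1$,
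\[ \P\Big\{\max_j\osc(Y_j,[0,1])\le\eps\Big\}\ge\exp(-C\eps^{-1/\alpha}), \]
where $C$ depends only on $m$ and $\alpha$.
\end{lemma}

\begin{proof}
For an integer $M\ge0$, let $E$ be the event that $\Delta_l(Y_j)\le2^{-\alpha M-\alpha|l-M|/2}$ for all $j$ and $l$. By \eqref{chain}, every oscillation is at most $C2^{-\alpha M}$ on $E$. At level $l$, the event $E$ constrains $m2^l$ increments, each of standard deviation at most $2^{-\alpha l}$. Let $p_i=\P\{|g|\le2^{\alpha i-\alpha|i|/2}\}$, with $g$ standard normal. \v Sid\'ak's inequality gives
\[ \P(E)\ge\prod_{l\ge0}p_{l-M}^{\,m2^l}\ge\exp\Big(-m2^M\sum_{i\in\Z}2^i\log(1/p_i)\Big). \]
The series converges, since $\log(1/p_i)=O(|i|)$ as $i\to-\infty$ and $1-p_i\le\exp(-2^{\alpha i}/2)$ for $i\ge0$. Take the least $M$ with $C2^{-\alpha M}\le\eps$.
\end{proof}

\section{A covering inequality}

In this section Assumptions \ref{a1}(a) and \ref{a2} are in force. Fix $\eta\in L^2(\P)$ and put $h(x)=\E[\eta\,v_1(x)]$. For a dyadic cube $Q$ that meets $T$, define
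\[ \Theta(Q)=1+\frac{\osc(v,Q\cap T)+\osc(h,Q\cap T)}{w(r_Q)}. \]
The function $h$ is needed only for level sets. For Theorem \ref{thm1} one takes $\eta=0$, and Step 3 below can be skipped.

\begin{lemma}\label{lem:good}
There is a constant $K$, not depending on $\eta$, such that for each $s\in T$ and all $n\ge n_0(s,\eta)$,
\[ \P\big\{\Theta(Q)>K\text{ for every dyadic cube }Q\ni s\text{ of order between }n\text{ and }3n^2\big\}\le n^{-4}. \]
\end{lemma}

\begin{proof}
Fix $s$ and let $n$ be large. For $1\le k\le n$, set
\[ r_k=2^{-(2k+1)n},\qquad I_k=I_{r_k}(s),\qquad A_k=[2^{-n}/r_k,\,2^n/r_k), \]
and split $v=X_k+Z_k$ on $I_k$, where $X_k=\tilde v(A_k,\cdot)$. The bands $A_k$ are disjoint, so the jointly Gaussian fields $X_k$ are independent. By Assumption \ref{a2}(a), replacing $\R_+$ by $A_k$ can only decrease the variance of an increment. Hence
\begin{equation}\label{band}
\|\tilde v^j(A_k,t)-\tilde v^j(A_k,t')\|_2\le c_2|t-t'|^\alpha.
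\end{equation}
Put $\eps=(3\log n)^{-\alpha}$. Since $r_k\ge2^{-3n^2}$, we have $\eps r_k^\alpha\le w(r_k)$.

\emph{Step 1: the bands.} Apply Lemma \ref{lem:SB}, after rescaling, to the $Nd$ components of the processes $\tilde v^j(A_k,\cdot)$ on $[s_j-r_k,s_j+r_k]$. For a large enough constant $K_0$, depending only on $N,d,\alpha,c_2$, we get
\begin{equation}\label{step1}
\P\{\osc(X_k,I_k)\le K_0\eps r_k^\alpha\}\ge\exp\big(-C(K_0\eps)^{-1/\alpha}\big)\ge n^{-1/2}.
\end{equation}

\emph{Step 2: the errors.} Let $\beta=\frac12\min\{1-\alpha,\alpha-\gamma_1,\gamma_2\}$. Assumption \ref{a2}(c) gives
\begin{equation}\label{err}
\|Z_k(x)-Z_k(y)\|_2\le C4^{-\beta n}r_k^\alpha,\qquad x,y\in I_k.
\end{equation}
By Assumption \ref{a1}(a) and \eqref{band}, the same norm is at most $C|x-y|^\alpha$. It is therefore at most the geometric mean $C2^{-\beta n}r_k^{\alpha/2}|x-y|^{\alpha/2}$. Lemma \ref{lem:K} yields $\E\osc(Z_k,I_k)\le C2^{-\beta n}r_k^\alpha$, and so
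\begin{equation}\label{step2}
\P\{\osc(Z_k,I_k)>\eps r_k^\alpha\text{ for some }k\}\le Cn2^{-\beta n}/\eps.
\end{equation}

\emph{Step 3: the function $h$.} Let $\eta_k$ be the orthogonal projection of $\eta$ onto the closed subspace of $L^2(\P)$ spanned by the first components of $X_k(x)$, $x\in I_k$. These subspaces are orthogonal, so $\sum_k\|\eta_k\|_2^2\le\|\eta\|_2^2$. Thus there is a nonrandom set $S$ of at least $n/2$ indices for which $\|\eta_k\|_2^2\le2\|\eta\|_2^2/n$. For $k\in S$ and $x,y\in I_k$, \eqref{band} and \eqref{err} give
\begin{align*}
|h(x)-h(y)|&\le\|\eta_k\|_2\|X_k(x)-X_k(y)\|_2+\|\eta\|_2\|Z_k(x)-Z_k(y)\|_2\\
&\le C\|\eta\|_2\,(n^{-1/2}+4^{-\beta n})\,r_k^\alpha\le\eps r_k^\alpha.
\end{align*}

By independence, \eqref{step1} and \eqref{step2}, outside an event of probability at most
\[ (1-n^{-1/2})^{n/2}+Cn2^{-\beta n}/\eps\le n^{-4} \]
some $k\in S$ satisfies $\osc(v,I_k)+\osc(h,I_k)\le(K_0+2)w(r_k)$. The dyadic cube $Q\ni s$ of side $r_k$ has $Q\cap T\subset I_k$, so $\Theta(Q)\le K:=K_0+3$.
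\end{proof}

\begin{proposition}\label{prop:cover}
There are random finite families $\mathscr C_n$ of dyadic cubes, each meeting $T$ and of order at least $n$, with the following properties. Each point of $T$ is covered by $\mathscr C_n$ for all large $n$. Almost surely, for all compact $F\subset T$,
\begin{equation}\label{cover}
\limsup_{n\to\infty}\sum_{Q\in\mathscr C_n,\ Q\cap F\ne\varnothing}\Theta(Q)^d\lambda(Q)\le K^d\lambda(F).
\end{equation}
\end{proposition}

\begin{proof}
Consider only cubes that meet $T$. Call $Q$ \emph{good} if its order is between $n$ and $3n^2$ and $\Theta(Q)\le K$. For $Q$ of order $3n^2$, let $E_Q$ be the event that $Q$ lies in no good cube. Call $Q$ \emph{bad} if $E_Q$ occurs and $\P(E_Q)\le n^{-4}$. Let $\mathscr C_n$ consist of the maximal good cubes and the bad cubes. By Lemma \ref{lem:good}, it covers $s$ as soon as $n\ge n_0(s,\eta)$. No uniformity in $s$ is needed.

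The maximal good cubes are disjoint, and those that meet $F$ lie within distance $\sqrt N2^{-n}$ of $F$. Their contribution to \eqref{cover} is therefore at most $K^d\lambda(F)$ in the limit.

For $Q$ of order $3n^2$, Lemma \ref{lem:K} and the bound $|h(x)-h(y)|\le c_0\|\eta\|_2|x-y|^\alpha$ give $\|\Theta(Q)\|_{2d}\le C(\log n)^\alpha$, with $C$ depending on $\eta$. By Cauchy--Schwarz,
\[ \E\sum_{Q\text{ bad}}\Theta(Q)^d\lambda(Q)\le Cn^{-2}(\log n)^{\alpha d}. \]
This is summable in $n$, so the sum over all bad cubes tends to $0$ almost surely.
\end{proof}

\section{Sojourn time and local time estimates}

The following criterion combines Markov's inequality with the easy half of the Rogers--Taylor density theorem \cite{RT}.

\begin{lemma}\label{lem:mass}
Let $\kappa,\theta>0$ and $g(r)=r^\kappa\ell(r)^\theta$. Suppose that a random finite Borel measure $\mu$ on $\R^m$ satisfies, for some constant $\Lambda$,
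\begin{equation}\label{mom}
\E\sum_{Q\in\mathscr D_k}\mu(Q)^{n+1}\le\Lambda\,(\Lambda n^\theta2^{-k\kappa})^n\qquad(k,n\ge1).
\end{equation}
Then almost surely $\mu(F)\le C\HH_g(F)$ for all Borel sets $F$, where $C$ depends only on $\Lambda,m,\kappa,\theta$.
\end{lemma}

\begin{proof}
For $k\ge2$, take $n=\lceil\log k\rceil$ and $t_k=e^2\Lambda n^\theta2^{-k\kappa}$. Let $H_k$ be the union of the cubes $Q\in\mathscr D_k$ with $\mu(Q)>t_k$. Then
\[ \E\mu(H_k)\le t_k^{-n}\,\E\sum_{Q\in\mathscr D_k}\mu(Q)^{n+1}\le\Lambda k^{-2}. \]
Hence the sets $U_j=\bigcup_{k\ge j}H_k$ satisfy $\mu(U_j)\to0$ almost surely. A ball $B$ with $2^{-k-1}<\diam B\le2^{-k}$ meets at most $2^m$ cubes of $\mathscr D_k$. If $k\ge j$, it follows that $\mu(B\setminus U_j)\le2^mt_k\le Cg(\diam B)$. Summing over a cover of $F$ gives $\mu(F)\le C\HH_g(F)+\mu(U_j)$. Let $j\to\infty$.
\end{proof}

We verify \eqref{mom} by the usual successive conditioning, as in \cite{X96, X97, WX}. The grid $Y_i$ below also appears in \cite[Section 4]{Lee}.

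\begin{proposition}\label{prop:mom}
Suppose that Assumption \ref{a1} holds.
\begin{enumerate}
\item[(a)] If $N<\alpha d$, the measure $\mu(B)=\lambda\{x\in T:v(x)\in B\}$ satisfies \eqref{mom} with $\kappa=N/\alpha$ and $\theta=N$.
\item[(b)] If $N>\alpha d$ and \eqref{pos} holds, the measure $L(z,\cdot)$ satisfies \eqref{mom} with $\kappa=N-\alpha d$, $\theta=\alpha d$ and $\Lambda$ independent of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=2^{-k}$. For $x^0,\dots,x^n\in T$ and $1\le i\le n$, let $Y_i=\prod_{j=1}^N\{0,x^0_j,\dots,x^{i-1}_j\}$. This set has at most $(2n)^N$ points. Since $\sum_ja_j^\alpha\ge(\sum_ja_j)^\alpha$ for $a_j\ge0$, Assumption \ref{a1}(b) shows that, given $v(x^0),\dots,v(x^{i-1})$, each of the independent components of $v(x^i)$ has variance at least $c_1\dist(x^i,Y_i)^{2\alpha}$. So, for $\zeta=v(x^0)$ or $\zeta=z$,
\begin{equation}\label{cond}
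\P\{|v(x^i)-\zeta|\le\eps\mid v(x^0),\dots,v(x^{i-1})\}\le\min\{1,C\eps^d\dist(x^i,Y_i)^{-\alpha d}\}.
\end{equation}

(a) The left side of \eqref{mom} is at most
\[ \int_{T^{n+1}}\P\big\{|v(x^i)-v(x^0)|\le\sqrt d\,r\text{ for }1\le i\le n\big\}\,dx^0\cdots dx^n. \]
Apply \eqref{cond} and integrate over $x^n,\dots,x^1$ in turn. Bounding the maximum over the points of $Y_i$ by the sum, we see that each integration gives a factor of at most
\[ (2n)^N\int_{\R^N}\min\{1,Cr^d|x|^{-\alpha d}\}\,dx\le Cn^Nr^{N/\alpha}. \]
The integration over $x^0$ gives $\lambda(T)$.

(b) Let $Q\in\mathscr D_k$ and $J=\overline Q\cap T$. Separating the points within distance $r/n$ of $Y_i$ from the others, we get
\[ \int_J\dist(x,Y_i)^{-\alpha d}\,dx\le(2n)^N\int_{|x|\le r/n}|x|^{-\alpha d}\,dx+r^N(r/n)^{-\alpha d}\le Cn^{\alpha d}r^{N-\alpha d}. \]
By \eqref{pos} and continuity, the density of $v(x^0)$ is bounded uniformly over $x^0\in T$. Hence \eqref{cond} and the same order of integration give
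\[ \E\big[\lambda\{x\in J:|v(x)-z|\le\eps\}^{n+1}\big]\le C\eps^d\lambda(J)\,(C\eps^dn^{\alpha d}r^{N-\alpha d})^n. \]
By \eqref{LT} and Fatou's lemma, $\E[L(z,J)^{n+1}]\le C\lambda(J)(Cn^{\alpha d}r^{N-\alpha d})^n$. Now sum over $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Proposition \ref{prop:mom}(a) and Lemma \ref{lem:mass}, almost surely, for all $J\in\mathscr I(T)$,
\[ \lambda(J)\le\mu(v(J))\le C\HH_\phi(v(J)). \]

For the upper bound, use Proposition \ref{prop:cover} with $\eta=0$. For $Q\in\mathscr C_n$, the set $v(Q\cap T)$ lies in an open ball of radius $\Theta(Q)w(r_Q)=w(r_Q)+\osc(v,Q\cap T)$. These radii tend to $0$ uniformly as $n\to\infty$. Since $\ell$ is nonincreasing, $\Theta\ge1$ and $N/\alpha<d$, we have by \eqref{gauge}
\[ \phi\big(2\Theta(Q)w(r_Q)\big)\le(2\Theta(Q))^{N/\alpha}\phi(w(r_Q))\le2^d\Theta(Q)^d\lambda(Q). \]
Sum over the cubes that meet $J$. By \eqref{fatou} and \eqref{cover}, almost surely $\HH_\phi(v(J))\le(2K)^d\lambda(J)$ for all $J\in\mathscr I(T)$. \qed

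\section{Proof of Theorem \ref{thm2}}

Fix $z$. If $N>\alpha d$, then Proposition \ref{prop:mom}(b) and Lemma \ref{lem:mass} show that almost surely, for all $J\in\mathscr I(T)$,
\[ L(z,J)=L(z,v^{-1}(z)\cap J)\le C\HH_\varphi(v^{-1}(z)\cap J). \]

It suffices to prove the upper bound and polarity for one fixed interval $J$ of diameter at most a constant $\delta>0$, with a constant in the bound that does not depend on $J$ or $z$. Indeed, $T$ is a union of a fixed number of such intervals, so the results then hold for each fixed $J\in\mathscr I(T)$. They thus hold simultaneously for all intersections of $T$ with rational compact intervals. Every $J\in\mathscr I(T)$ is a decreasing limit of these, and $L(z,\cdot)$ is continuous from above.

We first make the level random, by a device of Dalang, Mueller and Xiao \cite{DMX} that has its origin in \cite{T98, X97}. Fix $s\in J$ and define, on $J$,
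\[ \xi=v(s),\qquad q(x)=\frac{\E[v_1(x)v_1(s)]}{\E[v_1(s)^2]},\qquad u(x)=\xi+\frac{z-v(x)}{q(x)}. \]
By Assumption \ref{a1}(a) and \eqref{pos}, we can choose $\delta$ so that $1/2\le q\le2$ on $J$. The field $v-q\xi$ is uncorrelated with $\xi$, so $u=(z-(v-q\xi))/q$ is independent of $\xi$. Moreover, $\xi$ has a density and
\[ v^{-1}(z)\cap J=u^{-1}(\xi). \]

Apply Proposition \ref{prop:cover} with $\eta=Mv_1(s)/\E[v_1(s)^2]$, that is, with $h=Mq$, for every integer $M\ge1$. Fix a sample point at which \eqref{cover} holds for all $M$, and choose $M\ge2\max_J|z-v|$. Recall that $K$ does not depend on $M$. For $x,x'\in J$,
\[ |u(x)-u(x')|\le2|v(x)-v(x')|+2M|q(x)-q(x')|. \]
Thus $u(Q\cap J)$ has diameter at most $2\Theta(Q)w(r_Q)$, and \eqref{gauge} gives
\[ \varphi(r_Q)\,\lambda_d(u(Q\cap J))\le C\Theta(Q)^d\lambda(Q). \]
As in the proof of Eilenberg's inequality \cite[Theorem 7.7]{M}, define
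\[ G(y)=\liminf_{n\to\infty}\sum_{Q\in\mathscr C_n}\varphi(r_Q)\,{\bf 1}_{u(Q\cap J)}(y),\qquad y\in\R^d. \]
Let $B\subset\R^d$ be a closed ball. Only cubes that meet the compact set $u^{-1}(B)$ contribute to $G$ on $B$. By Fatou's lemma and \eqref{cover},
\begin{equation}\label{coarea}
\int_BG(y)\,dy\le C\lambda(u^{-1}(B)).
\end{equation}

Suppose that $N\le\alpha d$. Then $\varphi(r)\to\infty$ as $r\to0$, so $G=\infty$ on $u(J)$. By \eqref{coarea}, $\lambda_d(u(J))=0$ almost surely. Since $\xi$ has a density and is independent of $u$, we get $\P\{\xi\in u(J)\}=0$. This says that $v^{-1}(z)\cap J$ is almost surely empty.

Suppose that $N>\alpha d$. By \eqref{fatou}, $\HH_\varphi(u^{-1}(y))\le CG(y)$ for every $y$. Lebesgue's differentiation theorem and \eqref{coarea} then show that almost surely, for almost every $y$,
\begin{equation}\label{diff}
\HH_\varphi(u^{-1}(y))\le C\liminf_{j\to\infty}\,j^d\lambda\{x\in J:|u(x)-y|\le1/j\}.
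\end{equation}
This inequality no longer involves the covers. Both sides are Borel functions of $(u,y)\in C(J,\R^d)\times\R^d$, because $\HH_\varphi^{1/j}(u^{-1}(y))$ and $\lambda\{|u-y|\le1/j\}$ are upper semicontinuous by compactness of $J$. By independence and Fubini's theorem, \eqref{diff} therefore holds almost surely at $y=\xi$. Since $|v-z|\le2|u-\xi|$, it follows from \eqref{LT} that
\[ \HH_\varphi(v^{-1}(z)\cap J)\le C\lim_{j\to\infty}j^d\lambda\{x\in J:|v(x)-z|\le2/j\}\le CL(z,J). \]
This proves Theorem \ref{thm2}. \qed

\section{Examples}

Assumptions \ref{a1} and \ref{a2} are verified for the following fields in \cite[Section 7]{Lee}. Only \eqref{pos} remains to be checked.

\subsection{Fractional Brownian sheets}
Let all Hurst indices equal $\alpha$, and let $T\subset(0,\infty)^N$. Then $\Var(v_1(x))=\prod_jx_j^{2\alpha}>0$, so both theorems apply. For the Brownian sheet with $d<2N$, the measure of a level set in the gauge $r^{N-d/2}(\log\log(1/r))^{d/2}$ is therefore comparable to the local time.

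\subsection{Systems of stochastic wave equations}
Consider $d$ independent linear wave equations on $\R$ with zero initial data. The noise is white in time, and in space it is either white ($\beta=1$) or has covariance $|x-y|^{-\beta}$ with $0<\beta<1$. In the coordinates $(t\pm x)/\sqrt2$, the assumptions hold on small rectangles in $\{t>0\}$, with $N=2$ and $\alpha=1-\beta/2$. The variance is a positive multiple of $t^{3-\beta}$, so both theorems apply on such rectangles.

\end{document}
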